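# Long-wavelength nonlinear perturbations of a complex scalar field to all orders: convergence and the two-fluid limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the nonlinear superhorizon perturbations of a self-gravitating complex scalar field to all orders in the gradient expansion, and prove that the series converges to an exact solution. The data are analytic and of arbitrary amplitude. The charge density and the shape of the orbit in field space may vary by order one from place to place. Convergence is uniform in the number of oscillations and persists until $H^{-1}/L$ reaches a fixed constant. At late times the solution tends to that of a two-fluid system, which we solve in closed form at second order. A massive field becomes dust. For anharmonic potentials, a nonuniform charge can produce a second-order anisotropic stress that no perfect fluid reproduces.

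## I. Introduction

Inhomogeneities seeded by inflation begin their evolution outside the Hubble radius, and those that form primordial black holes are not small. They are described by the gradient expansion [1–3], whose parameter is the ratio $H^{-1}/L$ of the Hubble radius to their size. During reheating the matter is an oscillating scalar field, and the number of oscillations before re-entry grows without bound with $L$.

Padilla, Hidalgo and Núñez [4] applied this method to a complex field, extending the real-field work of Ref. [5]. They obtained formal second-order solutions under three restrictions: the field is homogeneous at leading order, it is represented as a perfect fluid, and it is either kinetically dominated or on a rapidly rotating circular orbit. Their massive-field solution has $\delta\varphi/\bar\varphi$ of order $(\mu/H)\delta$, where $\mu$ is the mass and $\delta$ the density contrast. The field perturbation therefore ceases to be small when $\delta\sim H/\mu$, long before re-entry.

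The closest general result is the formalism of Naruko, Takamizu and Sasaki [6], which reduces the second order for several fields to ordinary differential equations. Hamazaki treated the nonlinear leading order [7], and linear perturbations of several oscillating fields in action–angle variables [8]. Higher orders have been constructed formally [9]. Rigorous results exist near a singularity [10], and for the single-phase fluid limit in flat spacetime [11]. Recent collapse simulations use data of first order in both the gradient and amplitude expansions [12]. To our knowledge, none of these works controls the error of the expansion for a self-gravitating field with two independent frequencies.

In this paper we remove the three restrictions of Ref. [4] and prove convergence of the whole series up to a fixed fraction of horizon crossing. The main step is a gauge choice. The lapse follows the radial oscillation and a rotating frame in field space follows the precession, so neither fast phase is ever expanded. We combine this with classical tools: averaging, Nagumo's norms [13], and Whitham's wave actions [14]. Separating a real phase from a complex amplitude is in the spirit of Grenier [15].

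Section II describes the orbits of the field and Sec. III gives the exact equations. Section IV contains the two theorems and the second-order solution. Section V treats the quadratic and quartic potentials, and Sec. VI discusses the scope. Two computations are left to the appendices.

## II. Complex scalar field as a two-frequency oscillator

We set $8\pi G=1$. The Einstein–Klein–Gordon equations are

$$
{}^{(4)}R_{\mu\nu}=\mathrm{Re}(\partial_\mu\bar\varphi\,\partial_\nu\varphi)+V\,{}^{(4)}g_{\mu\nu},\qquad \Box\varphi=2V_z\varphi ,\tag{1}
$$

where $V(z)$ is evaluated at $|\varphi|^2$ and a bar denotes complex conjugation. We assume that $V$ is real analytic on a well $0\le z<z_*\le\infty$ and that, for some integer $n\ge1$,

$$
V=\frac{z^n}{2n}\,[1+O(z)],\qquad V_z>0,\quad (zV)_{zz}>0\quad\text{for }0<z<z_* .\tag{2}
$$

The leading coefficient fixes the unit of length, and the last inequality says that circular orbits are stable. Let $V_*$ be the supremum of $V$ in the well. Every nonzero polynomial with nonnegative coefficients and $V(0)=0$ qualifies, with $V_*=\infty$.

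Put $V_\eta(z)=\eta^{-2n}V(\eta^2z)$, which is analytic at $\eta=0$ with $V_0=z^n/2n$. For $(\Phi,P)\in\mathbb C^2$ and $z=|\Phi|^2$, consider the Hamiltonian and the charge

$$
h=\tfrac12|P|^2+\tfrac12 sz+V_\eta(z),\qquad q=\mathrm{Im}(\bar\Phi P).\tag{3}
$$

The parameter $s$ will be the squared gradient of a phase. We call a point *admissible* if $s=0$, $0\le\eta\le1$, $\eta^2z<z_*$ and $0<h<\eta^{-2n}V_*$. Only neighborhoods of compact sets of admissible points are needed.

Along an orbit,

$$
\dot z^2=4\mathcal P(z),\qquad \mathcal P=2z\,[h-V_\eta(z)]-sz^2-q^2 .\tag{4}
$$

At an admissible point $\mathcal P$ is strictly concave for $z>0$, satisfies $\mathcal P(0)\le0<\mathcal P_z(0)$, and is negative at the edge of the well. It thus has exactly two zeros $z_-\le z_+$ there, counted with multiplicity. The period of $z$ is $2\pi\alpha$, where

$$
\alpha=\frac1{4\pi}\oint\frac{dz}{\sqrt{\mathcal P}}\tag{5}
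$$

and the contour encloses $[z_-,z_+]$. The contour can be held fixed under small changes of the parameters. Hence $\alpha$ is analytic in $(h,q,s,\eta)$, including at circular orbits ($z_-=z_+$) and radial ones ($q=0$).

The values of $z,\dot z,q,h$ determine $(\Phi,P)$ up to a common phase. After one period, $(\Phi,P)$ is therefore multiplied by a factor $e^{2\pi i\chi}$, which is analytic in the initial point and the parameters. The admissible set retracts onto a three-sphere and is simply connected, so $\chi$ has a real analytic branch. We choose $\chi=1/2$ on radial orbits. For $q>0$, $2\pi\chi$ is then the angle swept in one radial period.

Both $\alpha$ and $\chi$ are invariant under the motion and under phase rotations. Consequently the flow $\Psi_\tau$ of

$$
\partial_\tau\Phi=\alpha P-i\chi\Phi,\qquad \partial_\tau P=-\alpha(s+2V_{\eta,z})\Phi-i\chi P\tag{6}
$$

is analytic and **exactly $2\pi$-periodic on every orbit**. We write $\langle\cdot\rangle$ for the average over $\tau$, and define

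$$
M=\langle z\rangle,\qquad I=\langle\mathrm{Re}(\bar P\,\partial_\tau\Phi)\rangle=\alpha\langle|P|^2\rangle-\chi q .
$$

Varying the closed orbit at fixed $\eta$ and integrating by parts gives

$$
dI=\langle\mathrm{Re}(d\bar P\,\partial_\tau\Phi-d\bar\Phi\,\partial_\tau P)\rangle=\alpha\,dh-\chi\,dq-\tfrac12\alpha M\,ds .\tag{7}
$$

Thus $\Psi_\tau$ is the Hamiltonian flow of $I$, and is symplectic. At $\eta=0$ the virial theorem gives

$$
\langle|P|^2\rangle=sM+2n\langle V_0\rangle,\qquad \langle V_0\rangle=\frac{h-sM}{n+1}.\tag{8}
$$

## III. Basic equations

### A. 3+1 formalism

Take zero shift, lapse $N$ and spatial metric $\gamma_{ij}$, with $K>0$ for expansion. With $\Pi=N^{-1}\partial_\tau\varphi$, the evolution equations are

$$
\begin{aligned}
\partial_\tau\gamma_{ij}&=2NK_{ij},\qquad \partial_\tau\Pi=D_i(ND^i\varphi)-NK\Pi-2NV_z\varphi,\\
\partial_\tau K^i{}_j&=D^iD_jN-N(R^i{}_j+KK^i{}_j)+N\big[\mathrm{Re}(D^i\bar\varphi D_j\varphi)+V\delta^i_j\big].
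\end{aligned}\tag{9}
$$

### B. Co-oscillating decomposition

For $\tau\ge1$ define

$$
\eta=1/\tau,\qquad b=\frac{2n-1}{3},\qquad \nu=\epsilon\tau^b,
$$

and write

$$
\begin{gathered}
N=\tau^{n-1}\alpha,\qquad \gamma_{ij}=\epsilon^{-2}\tau^{2(n+1)/3}g_{ij},\qquad K^i{}_j=\tau^{-n}k^i{}_j,\\
\varphi=\tau^{-1}e^{i\theta}\Phi,\qquad \Pi=\tau^{-n}e^{i\theta}P,\qquad \partial_\tau\theta=\chi,\quad\theta|_{\tau=1}=0 .
\end{gathered}\tag{10}
$$

We also introduce

$$
u_i=\nu\eta\,\partial_i\theta,\qquad w_i=\nu\eta\,\partial_i\Phi,\qquad v_i=w_i+iu_i\Phi,\qquad s=g^{ij}u_iu_j .\tag{11}
$$

Here $\alpha$ and $\chi$ are the functions of $(\Phi,P,s,\eta)$ from Sec. II. Equation (10) is a choice of gauge and involves no approximation.

From now on indices, $D_i$ and $R_{ij}$ refer to $g_{ij}$. The trace and traceless part of $k^i{}_j$ are $k$ and $\sigma^i{}_j$. A prime denotes $\tau\partial_\tau$. Substitution in (9) gives

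$$
\begin{aligned}
\Phi'&=\Phi+\tau(\alpha P-i\chi\Phi),\\
P'&=(n-\alpha k)P-\tau\big[\alpha(s+2V_{\eta,z})\Phi+i\chi P\big]+\nu\big[D_i(\alpha v^i)+i\alpha u^i\partial_i\Phi\big],\\
u_i'&=(b-1)u_i+\nu\,\partial_i\chi,\\
w_i'&=(b-1)w_i+\nu\,\partial_i(\eta\Phi+\alpha P-i\chi\Phi),\\
g_{ij}'&=2\alpha k_{ij}-\tfrac23(n+1)g_{ij},\\
(k^i{}_j)'&=(n-\alpha k)k^i{}_j+\alpha\big[\mathrm{Re}(\bar v^iv_j)+V_\eta\delta^i_j\big]+\nu^2(D^iD_j\alpha-\alpha R^i{}_j).
\end{aligned}\tag{12}
$$

In the second line we used $\tau w_i=\nu\partial_i\Phi$. The constraints are

$$
\nu^2R+k^2-k^i{}_jk^j{}_i=|P|^2+|v|^2+2V_\eta,\qquad \nu(D_jk^j{}_i-\partial_ik)=\mathrm{Re}(\bar Pv_i).\tag{13}
$$

### C. Structure of the system

The only terms in (12) that grow with $\tau$ are $\tau$ times the vector field (6). They cancel under the change of variables

$$
(\Phi,P)=\Psi_\tau(\zeta;s,\eta).
$$

This change adds terms proportional to $\eta'=-\eta$ and to $s'$. The latter is given explicitly by the equations for $u$ and $g$.

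Treat $u,w$ as independent unknowns, and set $Y=(g,\zeta,u,w)$ and $X=(Y,k_{ij})$. The system takes the form

$$
X'=F(\tau,\eta,X,\nu\partial Y)+\big(0,\;G(\tau,\eta,Y)\,\nu^2\partial^2Y\big).\tag{14}
$$

The functions $F$ and $G$ are analytic, including at $\eta=0$, and are $2\pi$-periodic in their first argument. Second derivatives occur only in the equation for $k_{ij}$. To continue to complex $x$, we complexify the real and imaginary parts of each unknown separately.

## IV. Long-wavelength solutions for the complex scalar field

### A. Assumptions and statement of the results

At $\tau=1$ we prescribe $(g_{ij},k_{ij},\Phi,P)$, real analytic in $(x,\epsilon^2)$ and satisfying (13), with $u=0$ and $w=\epsilon\,\partial\Phi$. At $\epsilon=0$ we require $k>0$ and $(\Phi,P)$ admissible. In other words, each point expands and has a nonzero energy density below the top of the well. Nothing is assumed about the amplitude, the shear, the charge, or the ratio of the frequencies to $H=K/3$.

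Such data are plentiful. Take any analytic metric $g_{ij}$, any analytic function $\iota(x)$, and constants $\Phi_0,k>0$ with $V(\Phi_0^2)<k^2/3<V_*$. Then

$$
\Phi=\Phi_0,\qquad \sigma^i{}_j=0,\qquad P=e^{i\iota(x)}\big[\tfrac23k^2-2V(\Phi_0^2)+\epsilon^2R\big]^{1/2}\tag{15}
$$

solves (13) exactly. Its charge density is proportional to $\sin\iota$.

We expand $X=\sum_{p\ge0}\epsilon^pX_p(\tau,x)$.

**Theorem 1.** *On every compact spatial region there are constants $C,c>0$ such that*

$$
|X_p(\tau,x)|\le C\,(\tau^b/c)^p\qquad\text{for all }p\ge0,\ \tau\ge1 .\tag{16}
$$

*For $\nu<c$ the series converges to an exact solution of (1). For $\nu\le c/2$, truncation after order $p$ leaves an error at most $2C(\nu/c)^{p+1}$.*

We show below that $H$ is comparable to $\tau^{-n}$. Since $L$ is comparable to $\tau^{(n+1)/3}/\epsilon$, the parameter $\nu$ is comparable to $H^{-1}/L$. Theorem 1 thus reaches a fixed fraction of horizon crossing, after about $\epsilon^{-1/b}$ oscillations.

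**Theorem 2.** *For each $p$, $\tau^{-pb}X_p=X_p^\infty(x)+O(\tau^{-1/4})$. As $\tau\to\infty$, the exact solution tends to $X^\infty=\sum_p\nu^pX_p^\infty$, uniformly for $\nu\le c/2$. This limit has $w=0$ and solves the two-fluid system (23). Its second order is given by (24)–(28).*

The coefficients are determined locally and uniquely by the data. It therefore suffices to prove both theorems near an arbitrary point $x_0$.

### B. Leading-order equations

At $\epsilon=0$ we have $u=w=0$, and each point evolves as a Bianchi I universe.

*1. The real solution stays in a compact set.* We use proper time and the physical variables, with $\rho=\frac12|\dot\varphi|^2+V$ and shear scalar $\Sigma$. Define $\ell$ by $\dot\ell/\ell=K/(n+1)$. Then

$$
\dot\rho=-K|\dot\varphi|^2,\qquad K^2=3\rho+\tfrac32\Sigma^2,\qquad \dot K=3V-K^2,\qquad \Sigma\,\ell^{n+1}=\text{const}.
$$

The energy decreases, so the solution stays in the well for all time. Also $d(\rho\ell^{2n+2})/dt=2KV\ell^{2n+2}\ge0$. Hence $\rho>0$, the ratio $\Sigma^2/\rho$ is bounded, and $K\asymp\sqrt\rho$. Here $\asymp$ means that the ratio lies between positive constants.

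The quantity $S=\mathrm{Re}(\bar\varphi\dot\varphi)$ obeys

$$
\dot S=|\dot\varphi|^2-2|\varphi|^2V_z-KS .
$$

Suppose that $\rho$ has a positive limit. Then $|\dot\varphi|^2$ is integrable and has bounded derivative, so it tends to zero. This forces $S\to0$ while $\dot S$ tends to a negative constant, which is impossible. Thus $\rho\to0$, and so $\ell\to\infty$.

Now put $\tilde\rho=\rho+KS/(n+1)=\rho\,[1+O(|\varphi|)]$. By (2),

$$
\dot S=(n+1)|\dot\varphi|^2-2n\rho-KS+O(|\varphi|^2\rho),
$$

and therefore

$$
\frac{d\ln\tilde\rho}{d\ln\ell}=-2n+O(|\varphi|).
$$

Since $|\varphi|=O(\rho^{1/2n})$, the error decays as a power of $\ell$ and is integrable. We obtain $\rho\asymp\ell^{-2n}$. This is Turner's dilution law [16]; see Ref. [17] for rigorous real-field asymptotics.

The lapse is the physical radial period divided by $2\pi$, so scaling gives $N\asymp\ell^{n-1}$. Then $d\ell/d\tau=NK\ell/(n+1)\asymp1$, and $\ell\asymp\tau$. It follows that $h\asymp k\asymp\det g\asymp1$ and $\sigma^i{}_j=O(1/\tau)$. The unimodular part of $g$ has logarithmic rate $2\alpha\sigma$, which is integrable in $d\tau/\tau$. Thus $X_0(\tau,x_0)$ stays in a compact admissible set.

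*2. The averaged flow.* Set $\eta=\nu=u=w=0$ and $y=\alpha k$. The vector field that drives $\zeta$ is the pullback by $\Psi_\tau$ of

$$
(\Phi,(n-y)P)=\Big(1-\frac y{n+1}\Big)(\Phi,nP)+\frac y{n+1}(\Phi,-P).
$$

The field $(\Phi,nP)$ generates the scaling $(\Phi,P)\to(\lambda\Phi,\lambda^nP)$. This is a symmetry of (6), so the field equals its own pullback. The field $(\Phi,-P)$ is Hamiltonian, generated by $\mathrm{Re}(\bar\Phi P)=\dot z/2$. Since $\Psi_\tau$ is symplectic and $\langle\dot z\rangle=0$, its pullback averages to zero.

The averaged motion of $\zeta$ is therefore a pure scaling, with no drift in either phase. Using (8),

$$
\frac{h'}{2nh}=\frac{\alpha'}{(1-n)\alpha}=1-\frac y{n+1},\qquad k'=(n-y)k+\frac{3\alpha h}{n+1}.
$$

In terms of $\xi_1=(n+1)^2/(3\alpha^2h)$ and $\xi_2=(n+1)k/(3\alpha h)$, we have $y=(n+1)\xi_2/\xi_1$ and

$$
\xi_1'=2(\xi_2-\xi_1),\qquad \xi_2'=1-\xi_2,\qquad (\sigma^i{}_j)'=(n-y)\sigma^i{}_j .\tag{17}
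$$

The set $\xi_1=\xi_2=1$, $\sigma=0$ is a manifold of equilibria of the whole averaged system. Its transverse eigenvalues are $-1$ and $-2$.

*3. Complex neighborhoods.* Write the leading-order field as $\langle F\rangle+\partial_\tau B+O(\eta)$, with $B$ periodic. Then $\tilde X=X_0-\eta B$ obeys

$$
\tilde X'=\langle F\rangle(\tilde X)+O(\eta).
$$

By step 1 and (17), the real solution has $\xi_1,\xi_2\to1$ and $\sigma\to0$. It thus accumulates at an equilibrium.

Near this equilibrium take holomorphic coordinates $(a,e)$, with $e=(\xi_1-1,\xi_2-1,\sigma)$. Then

$$
a'=O(|e|+\eta),\qquad e'=Le+O(|e|^2+\eta),
$$

where $L$ is constant with eigenvalues $-1,-2$. In a small complex ball, a norm adapted to $L$ satisfies $|e|'\le-\frac34|e|+C\eta$.

Suppose a solution is within $\varrho$ of the equilibrium at a time $\tau_1>1/\varrho$. While it remains in the ball, $|e|\le C\varrho(\tau_1/\tau)^{3/4}$ and $a$ moves by $O(\varrho)$. For small $\varrho$ it therefore never leaves. Continuous dependence on $[1,\tau_1]$ now gives a complex ball $\mathcal B$ about $x_0$ on which $X_0$ is holomorphic and stays in a compact subset of the domain of $F$ and $G$. Uniformly on $\mathcal B$,

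$$
X_0=X_0^\infty(x)+O(\tau^{-1/2}),\qquad\text{with}\quad \alpha k=n+1,\quad k^2=3h,\quad\sigma=0\ \text{ at }X_0^\infty .\tag{18}
$$

*4. The linearized flow.* Let $A(\tau,x)=\partial_XF(\tau,\eta,X_0,0)$. By (18), $A=A^\infty+O(\tau^{-1/2})$ with $A^\infty$ periodic. At $\nu=0$ the equations for $u$ and $w$ decouple, so $\langle A^\infty\rangle$ is block triangular with eigenvalues $0,-1,-2,b-1$.

Choose a periodic $B_1$ with $\partial_\tau B_1=A^\infty-\langle A^\infty\rangle$. For large $\tau$, the substitution $U=(1+\eta B_1)\tilde U$ turns $U'=AU$ into

$$
\tilde U'=\big[\langle A^\infty\rangle+O(\tau^{-1/2})\big]\tilde U .
$$

Since $b\ge1/3$, the number $b-3/10$ exceeds every eigenvalue. By Gronwall's inequality, the propagator of $U'=AU$ satisfies

$$
|\mathcal G(\tau,\tau_1)|\le C(\tau/\tau_1)^{b-3/10}\qquad(\tau\ge\tau_1\ge1,\ x\in\mathcal B).\tag{19}
$$

### C. Solutions

*1. All orders: proof of Theorem 1.* For $p\ge1$, Eq. (14) gives $X_p'=AX_p+S_p$, where $S_p$ depends only on lower orders. Hence

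$$
X_p(\tau)=\mathcal G(\tau,1)X_p(1)+\int_1^\tau\mathcal G(\tau,\tau_1)S_p(\tau_1)\,\frac{d\tau_1}{\tau_1}.\tag{20}
$$

Appendix A derives (16) from (19) and (20), on a smaller complex ball. After decreasing $c$, the sum lies in the domain of $F$ and $G$, has $\alpha>0$ and $g>0$, and solves (14).

It remains to recover (1). Define $\theta=\int_1^\tau\chi\,d\tau$. The differences $u-\nu\eta\,\partial\theta$ and $w-\nu\eta\,\partial\Phi$ obey $f'=(b-1)f$ with zero data, so (11) holds. Therefore (9) holds.

The contracted Bianchi identity now gives a linear homogeneous system for the residuals of (13), in which each spatial derivative carries a factor $\nu$. The residuals are power series in $\epsilon$ that vanish at $\tau=1$. Their lowest nonzero coefficient would solve a linear homogeneous ordinary differential equation with zero data, so they vanish identically. ∎

*2. The late-time limit: proof of Theorem 2.* The rescaled coefficient $Z_p=\tau^{-pb}X_p$ satisfies

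$$
Z_p'=(A-pb)Z_p+\tau^{-pb}S_p .
$$

Assume the claim for lower orders, locally uniformly in $\mathcal B$. By Cauchy's estimates it also holds for their spatial derivatives. Then $\tau^{-pb}S_p=S_p^\infty+O(\tau^{-1/4})$ with $S_p^\infty$ periodic. Define

$$
X_p^\infty=\big(pb-\langle A^\infty\rangle\big)^{-1}\langle S_p^\infty\rangle .\tag{21}
$$

The function $(A^\infty-pb)X_p^\infty+S_p^\infty$ has zero mean, so it equals $\partial_\tau B_2$ with $B_2$ periodic. The difference $\Delta=Z_p-X_p^\infty-\eta B_2$ then obeys

$$
\Delta'=(A-pb)\Delta+O(\tau^{-1/4}).\tag{22}
$$

By (19), the propagator of (22) decays at least as $(\tau_1/\tau)^{3/10}$. Thus $\Delta=O(\tau^{-1/4})$, which closes the induction. The bound (16) and dominated convergence give $X-X^\infty\to0$.

Equation (21) is exactly the recursion for a power series in $\nu$ that solves the $\tau$-average of (14) at $\eta=0$, with the prime read as $b\nu\partial_\nu$. By (6), $\langle\alpha P-i\chi\Phi\rangle=0$. Hence $b\nu\partial_\nu w=(b-1)w$, which forces $w=0$. The averages for $q$ and $I$ are computed in Appendix B, and the others follow from (8). The result is

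$$
\begin{aligned}
q'&=(n+1-\alpha k)\,q+\nu D_i(\alpha Mu^i),\\
I'&=(n+1-\alpha k)\,I+\nu D_i\big[\alpha(\alpha q-\chi M)u^i\big],\\
u_i'&=(b-1)u_i+\nu\,\partial_i\chi,\qquad g_{ij}'=2\alpha k_{ij}-\tfrac23(n+1)g_{ij},\\
(k^i{}_j)'&=(n-\alpha k)k^i{}_j+\alpha\Big[Mu^iu_j+\frac{h-sM}{n+1}\delta^i_j\Big]+\nu^2(D^iD_j\alpha-\alpha R^i{}_j),\\
2h&=\nu^2R+k^2-k^i{}_jk^j{}_i,\qquad qu_i=\nu(D_jk^j{}_i-\partial_ik).
\end{aligned}\tag{23}
$$

The last line is the limit of (13). The system is closed by the function $h(I,q,s)$, for which (7) gives $h_I=1/\alpha$, $h_q=\chi/\alpha$ and $h_s=M/2$. It couples gravity to two conserved currents, the charge and the wave action $I$, which in general move with different velocities. The two slowly varying phases contained in $\zeta$ decouple from (23) and are given by (21).

*3. Order $O(\epsilon^2)$.* Equations (12) are invariant under $(\nu,u,w)\to-(\nu,u,w)$. Hence $u,w$ are odd in $\epsilon$ and the other unknowns are even. Below, $f_2$ is the coefficient of $\nu^2$ in the limit of $f$, and all right-hand sides are evaluated on $X_0^\infty$. TF denotes the trace-free part.

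The equations for $u$, $\sigma$ and $g$ give

$$
u_i=\nu\,\partial_i\chi+O(\nu^3),\qquad \sigma_{2\,ij}=\frac{3}{4n+1}\big[D_iD_j\alpha-\alpha R_{ij}+\alpha M\,\partial_i\chi\,\partial_j\chi\big]^{\rm TF},\tag{24}
$$

$$
g_{2\,ij}=\frac1b\Big(\alpha\sigma_{2\,ij}+\frac{y_2}{3}\,g_{ij}\Big).\tag{25}
$$

Define $\mathcal Q=D_i(\alpha MD^i\chi)$ and $\mathcal J=D_i[\alpha(\alpha q-\chi M)D^i\chi]$. The two continuity equations give $2bq_2=\mathcal Q-y_2q$ and $2bI_2=\mathcal J-y_2I$. Let $\mathcal L$ act on functions of $(h,q,s)$ by the chain rule, with

$$
\mathcal Lq=\frac{\mathcal Q}{2b},\qquad \mathcal Ls=|D\chi|^2,\qquad \mathcal Lh=\frac{\mathcal J+\chi\mathcal Q}{2b\alpha}+\frac M2|D\chi|^2 .
$$

If $f$ scales as $\lambda^d$ under the scaling of Sec. IV B, then (7) and Euler's identity give

$$
f_2=\mathcal Lf-\frac{d\,y_2}{2b(n+1)}\,f .\tag{26}
$$

The weights of $h$, $\alpha$ and $q$ are $2n$, $1-n$ and $n+1$. In particular, (26) gives the perturbation of the lapse.

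The Hamiltonian constraint yields $k_2/k=h_2/(2h)-R/(4h)$. Inserting this and (26) into $y_2/(n+1)=\alpha_2/\alpha+k_2/k$, we find

$$
y_2=\frac{(n+1)(2n-1)}{4n+1}\Big[\mathcal L\ln(\alpha^2h)-\frac R{2h}\Big].\tag{27}
$$

The density contrast relative to the local separate universe is therefore

$$
\delta\equiv\nu^2\frac{h_2}{h}=\nu^2\Big\{\mathcal L\ln h-\frac{3n}{4n+1}\Big[\mathcal L\ln(\alpha^2h)-\frac R{2h}\Big]\Big\}.\tag{28}
$$

This completes the proof of Theorem 2. ∎

Added to $X_0$, these terms approximate the exact solution with error $O(\nu^4+\nu^2\tau^{-1/4})$ in the even variables and $O(\nu^3+\nu\tau^{-1/4})$ in $u$. Whenever they are nonzero, $X_2$ does grow as $\tau^{2b}$, so the exponent in (16) cannot be lowered.

## V. Characterization of two explicit potentials

### A. The quadratic potential

For $n=1$ we have $b=1/3$, and the limiting functions are

$$
h=\sqrt{1+s}\,(2I+q),\qquad \alpha=\frac1{2\sqrt{1+s}},\qquad \chi=\frac12 .
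$$

Since $\chi$ is constant, $u=0$ at every order. The system (23) then describes comoving dust, whatever the distribution of charge. Equation (28) becomes $\delta=\mathcal R/(10H^2)$, where $\mathcal R$ is the physical spatial curvature scalar.

For dust, the constant mean curvature condition of Ref. [4] gives a lapse perturbation $-\delta/3$ in that slicing, rather than the value $-7\delta/15$ quoted there.

### B. The quartic potential

For $n=2$ we have $b=1$, and (4) factorizes as

$$
\mathcal P=\tfrac12(z_+-z)(z-z_-)(z-z_3),\qquad z_3=-2s-z_+-z_- .
$$

Comparing coefficients gives $q^2=-z_+z_-z_3/2$ and $4h=-z_+z_--z_3(z_++z_-)$. Let $\mathsf K,\mathsf E,\mathsf\Pi$ be the complete elliptic integrals with parameter $m=(z_+-z_-)/(z_+-z_3)$. Then

$$
\alpha=\frac{\sqrt2\,\mathsf K}{\pi\sqrt{z_+-z_3}},\qquad M=z_3+(z_+-z_3)\frac{\mathsf E}{\mathsf K},\qquad \chi=\frac{\alpha q\,\mathsf\Pi(1-z_-/z_+\,|\,m)}{z_+\mathsf K}.
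$$

The last formula holds for $q>0$, and $\chi(-q)=1-\chi(q)$. With these functions, (24)–(28) are explicit for every orbit. The rotation number $\chi$ equals $1/2$ on radial orbits and $1/\sqrt6$ on circular orbits of positive charge.

### C. Comparison with a perfect fluid

Suppose first that $\chi$ is uniform. The momentum constraint in (23) then makes $k$ and $\alpha$ uniform at leading order. With $w_{\rm eff}=(n-1)/(n+1)$, Eq. (28) reduces to

$$
\delta=\frac{1+w_{\rm eff}}{2(5+3w_{\rm eff})}\,\frac{\mathcal R}{H^2}.
$$

This is the known perfect-fluid solution in comoving slicing [3].

In general, the limit has momentum density $-qu_i$ and traceless stress $M[u_iu_j]^{\rm TF}$. By (8), its enthalpy at leading order is $2nh/(n+1)$. A perfect fluid with this momentum and enthalpy would have traceless stress $(n+1)q^2[u_iu_j]^{\rm TF}/(2nh)$. The difference is an anisotropic stress in the energy frame:

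$$
\pi_{ij}=\nu^2\Big[M-\frac{(n+1)q^2}{2nh}\Big]\,[\partial_i\chi\,\partial_j\chi]^{\rm TF}+O(\nu^4).\tag{29}
$$

The Cauchy–Schwarz inequality gives $q^2\le\langle|\Phi|^2\rangle\langle|P|^2\rangle$, with equality only for circular orbits. The scalar bracket in (29) is therefore positive on every other orbit.

To see that this stress occurs, let $n\ge2$, $q>0$ and $s=\eta=0$. With $r=1/z$, the swept angle is

$$
2\pi\chi=\int_{r_-}^{r_+}\frac{q\,dr}{\sqrt{W}},\qquad W=2hr-q^2r^2-\frac{r^{1-n}}n ,
$$

where $r_\pm$ are the zeros of $W$. Since $W_{rr}<-2q^2$, we have $W>q^2(r_+-r)(r-r_-)$ between them. Hence $\chi<1/2$, and the circular limit $\chi=(2n+2)^{-1/2}$ obeys the same bound. By conjugation, $\chi>1/2$ when $q<0$.

At leading order $\sqrt g\,q$ is conserved, so the sign of $q$ survives in $X_0^\infty$. Suppose the initial charge changes sign in a connected region, as in (15) with a suitable $\iota$. Then $\chi$ is not constant, and by analyticity the second-order term in (29) is nonzero on a dense open subset. For such data the perfect-fluid description fails at second order. They lie outside the class of Ref. [4], where the charge is uniform at leading order.

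## VI. Discussion

The gradient expansion of a complex scalar field, written in the variables (10), is a convergent series for an exact solution. Its radius of convergence in $H^{-1}/L$ is bounded below independently of the number of oscillations. To reconstruct $\varphi$, one expands $\zeta$ and $\theta$ and then applies $\Psi_\tau$ and $e^{i\theta}$ without expanding them. This avoids the breakdown at $\delta\sim H/\mu$. Equations (24)–(29) extend the second-order solution to elliptical orbits and order-one charge perturbations, with controlled errors.

An earlier stage outside the well, such as inflation, can be included for any analytic potential. With $N=1$, the system (9) has the form (14), with $Y=(\gamma,\varphi)$ and with $(K_{ij},\Pi)$ in the role of $k_{ij}$. On a finite interval on which the separate universes are regular, (19) is automatic and Appendix A applies. Once they are expanding inside the well, the final slice supplies data for Theorem 1.

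The results have two limits. The data must be analytic, and we make no claim for merely smooth data. The constant $c$ depends on the data and has not been optimized, so the theorems do not reach collapse or determine its threshold. They do supply initial data with a proven error for that problem. For anharmonic potentials, those data involve the profile of $\chi$ as well as the curvature.

## Appendix A: Convergence of the series

Take the radius of $\mathcal B$ to be at most one, and let $d(x)$ be the distance to its boundary. Following Nagumo [13], define

$$
\|f\|_p=\sup_{\tau\ge1,\ x\in\mathcal B}\tau^{-pb}\,d(x)^p\,|f(\tau,x)| .
$$

Then $\|f\tilde f\|_{p+p'}\le\|f\|_p\|\tilde f\|_{p'}$. Cauchy's formula on a disc of radius $d(x)/(p+1)$ gives

$$
\|\tau^b\partial_if\|_{p+1}\le e\,(p+1)\|f\|_p .\tag{A1}
$$

Let $\mathbf k_p$ be the $k_{ij}$ component of $X_p$, and set

$$
m_p=p\|Y_p\|_p+\|\mathbf k_p\|_p,\qquad m(\lambda)=\sum_{p\ge1}m_p\lambda^p .
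$$

We say that a series in $\epsilon$ is *majorized* by a series in $\lambda$ if the $\|\cdot\|_p$ norm of its $p$th coefficient is at most the $p$th coefficient of the latter. Constants $C$ are independent of $p$.

The difference $U=X-X_0$ is majorized by $m$. By (A1), $\nu\partial Y$ is majorized by $C\lambda(1+m)$. Applying (A1) twice bounds the $p$th coefficient of $\nu^2\partial^2Y$ by $p$ times that of $C\lambda^2(1+m)$. Put

$$
t=m+C\lambda(1+m),\qquad \mathcal M(\lambda,m)=C\Big[\frac{\lambda}{1-C\lambda}+\frac{\lambda(1+m)+t^2}{1-Ct}\Big],
$$

and let $\mathcal M_p$ be the coefficient of $\lambda^p$ in $\mathcal M(\lambda,m(\lambda))$. It depends only on $m_1,\dots,m_{p-1}$.

By Sec. IV B, $F$ and $G$ are holomorphic and bounded on polydiscs of a fixed radius about $X_0(\tau,x)$. Define

$$
\mathcal N=F(\tau,\eta,X_0+U,\nu\partial Y)-F(\tau,\eta,X_0,0)-AU .
$$

For large enough $C$, Cauchy's inequalities for $F$, $G$ and the initial data give

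$$
\|\mathcal N_p\|_p\le\mathcal M_p,\qquad \|(G\nu^2\partial^2Y)_p\|_p\le p\,\mathcal M_p,\qquad p\sup_{\mathcal B}|X_p(1)|\le\mathcal M_p .
$$

Thus $\|S_p\|_p\le2p\mathcal M_p$.

By (19), the integral in (20) gains a factor $C/[(p-1)b+3/10]\le C'/p$. Therefore $\|X_p\|_p\le C\mathcal M_p$.

The equation for $Y$ contains no second derivatives, so $Y_p'$ is a component of $AX_p+\mathcal N_p$. Integrating it directly gains a factor $1/(pb)$, which gives $p\|Y_p\|_p\le C\mathcal M_p$. Altogether, $m_p\le C\mathcal M_p$.

The function $\mathcal M$ has nonnegative Taylor coefficients, and $\mathcal M=\partial_m\mathcal M=0$ at the origin. By the implicit function theorem, $\hat m=C\mathcal M(\lambda,\hat m)$ has a solution analytic near $\lambda=0$ with $\hat m(0)=0$. Induction gives $m_p\le\hat m_p$, so $m_p$ grows at most geometrically. Restricting to the concentric ball of half the radius proves (16).

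## Appendix B: The two conserved currents

Set $\eta=0$, $w=0$ and $\Lambda=n+1-\alpha k$. The gradient term in the equation for $P$ becomes

$$
f=i\nu\big[D_i(\alpha u^i)\,\Phi+2\alpha u^i\partial_i\Phi\big].
$$

The functions $q$, $h$ and $I$ are invariant under $\Psi_\tau$. Their derivatives along the averaged system are therefore the averages of their derivatives along (12).

For the charge,

$$
q'=\Lambda q+\mathrm{Im}(\bar\Phi f)=\Lambda q+\nu D_i(\alpha zu^i),
$$

and averaging gives the first line of (23).

For the energy, $s'$ does not depend on the fast phase, and (8) gives

$$
\langle h'\rangle=\Lambda\langle|P|^2\rangle+\tfrac12Ms'+\nu\big[qD_i(\alpha u^i)-2\alpha u^i\langle\mathrm{Im}(\bar P\partial_i\Phi)\rangle\big].
$$

By (6), $\alpha\bar P=\partial_\tau\bar\Phi-i\chi\bar\Phi$. An integration by parts in $\tau$ shows that

$$
\langle\mathrm{Im}(\partial_\tau\bar\Phi\,\partial_i\Phi)\rangle=\tfrac12\partial_i\langle\mathrm{Im}(\Phi\,\partial_\tau\bar\Phi)\rangle=\tfrac12\partial_i(\chi M-\alpha q).
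$$

Hence $2\alpha\langle\mathrm{Im}(\bar P\partial_i\Phi)\rangle=M\partial_i\chi-\partial_i(\alpha q)$. Substituting into (7), the terms in $s'$ cancel and

$$
\langle I'\rangle=\Lambda I+\nu\big[\alpha qD_i(\alpha u^i)+\alpha u^i\partial_i(\alpha q)-\alpha Mu^i\partial_i\chi-\chi D_i(\alpha Mu^i)\big].
$$

The bracket equals $D_i[\alpha(\alpha q-\chi M)u^i]$, which gives the second line of (23).

## References

1. D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990).
2. M. Shibata and M. Sasaki, Phys. Rev. D **60**, 084002 (1999).
3. T. Harada, C.-M. Yoo, T. Nakama and Y. Koga, Phys. Rev. D **91**, 084057 (2015).
4. L. E. Padilla, J. C. Hidalgo and D. Núñez, arXiv:2107.01187.
5. Y. Tanaka and M. Sasaki, Prog. Theor. Phys. **118**, 455 (2007).
6. A. Naruko, Y. Takamizu and M. Sasaki, arXiv:1210.6525.
7. T. Hamazaki, arXiv:0811.2366.
8. T. Hamazaki, arXiv:gr-qc/0306123 and gr-qc/0411085.
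9. J. Parry, D. S. Salopek and J. M. Stewart, Phys. Rev. D **49**, 2872 (1994).
10. L. Andersson and A. D. Rendall, Commun. Math. Phys. **218**, 479 (2001).
11. T. Salvi, arXiv:2407.08066.
12. E. Milligan *et al.*, arXiv:2504.02600; see also arXiv:2509.10431.
13. M. Nagumo, Japan. J. Math. **18**, 41 (1942).
14. G. B. Whitham, J. Fluid Mech. **22**, 273 (1965).
15. E. Grenier, Proc. Amer. Math. Soc. **126**, 523 (1998).
16. M. S. Turner, Phys. Rev. D **28**, 1243 (1983).
17. A. D. Rendall, Class. Quantum Grav. **24**, 667 (2007).
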